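\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{\bf Belyi polynomials and surfaces of general type\\
with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Persson, Bin and Lorenzo showed that surfaces of general type
with maximal Picard number occur for all admissible pairs $(K^2,\chi)$ with
$K^2=2\chi-6+k$ and $\chi\geq 2k+10$. This note gives a simpler proof, which
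works for all admissible pairs with $K^2\leq 4\chi-8$. The surfaces are
bidouble covers defined by two equations $y_i^2=x(x-1)(x-f_i(t))$, where $f_1$
and $f_2$ are constant multiples of $t^{m-k}(1-t)^k$ and $t^n$. The maximality
of their Picard number comes down to the Riemann--Hurwitz formula for $f_1$ and
$f_2$. The pair $(K^2,\chi)=(11,8)$, left open by Bin and Lorenzo, is among
those obtained.
\end{abstract}

\blfootnote{\textbf{Mathematics Subject Classification (2020):} 14J29.}
\blfootnote{\textbf{Key words:} Picard number, Surfaces of general type,
Bidouble covers, Belyi polynomials.}

\section{Introduction}\label{Introduction}

The Picard number $\rho(S)$ of a smooth complex projective surface $S$ is the
largest number of numerically independent divisors on $S$. Divisor classes have
Hodge type $(1,1)$, so $\rho(S)\leq h^{1,1}(S)$, and one says that $S$ has
maximal Picard number when equality holds. Equality is automatic if $p_g(S)=0$,
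and it is a strong restriction otherwise; see Beauville's survey
\cite{Beauville}.

Call a pair of positive integers $(K^2,\chi)$ admissible if
$2\chi-6\leq K^2\leq 9\chi$. The invariants $(K_S^2,\chi(\mathcal{O}_S))$ of a
minimal surface of general type form such a pair \cite[Chapter VII]{BHPV}, and
we write $\mathfrak{M}_{K^2,\chi}$ for the moduli space of canonical models
with given invariants. Using double covers, Persson \cite[Theorem 1]{Persson}
found surfaces with maximal Picard number for the admissible pairs on the
Noether line $K^2=2\chi-6$ with $\chi$ not divisible by $6$. Using bidouble
covers, Bin and Lorenzo \cite[Theorem 1]{BL} found them for all admissible
pairs with $K^2=2\chi-6+k$ and $\chi\geq 2k+10$, that is, with
$K^2\leq\frac52\chi-11$. In \cite{BL2} they added sequences of examples whose
slopes $K^2/\chi$ tend to $4$.

The purpose of this note is to give a simpler proof of \cite[Theorem 1]{BL}.
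The argument needs only a weaker hypothesis than $\chi\geq 2k+10$:

\begin{Theorem}\label{Main}
Let $(K^2,\chi)$ be an admissible pair and write $K^2=2\chi-6+k$. Assume that
$k\leq 2\chi-2$ or, equivalently, that $K^2\leq 4\chi-8$. Then some minimal
surface of general type $S$ satisfies
\[
K_S^2=K^2,\qquad \chi(\mathcal{O}_S)=\chi,\qquad q(S)=0,\qquad
\rho(S)=h^{1,1}(S).
\]
In particular, $\mathfrak{M}_{K^2,\chi}$ contains a canonical model whose
minimal resolution has maximal Picard number.
\end{Theorem}

Minimal surfaces of general type with $K^2=2\chi-6$ or $K^2=2\chi-5$ are called
Horikawa surfaces. With the help of several further constructions, all their
invariants except $(11,8)$ are realized in \cite[Theorems 2 and 3]{BL}, and
this last case is posed there as a question. Theorem \ref{Main} covers all of
them at once:

\begin{Theorem}\label{Horikawa}
Every admissible pair with $K^2=2\chi-6$ or $K^2=2\chi-5$ is realized by a
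Horikawa surface with maximal Picard number.
\end{Theorem}

The proof in \cite{BL} starts from a special arrangement of eight lines,
transports it to a Hirzebruch surface by a cyclic cover, and takes a bidouble
cover branched along part of the resulting configuration. The singular points
of types $A$ and $D$ are then listed, and their exceptional curves are counted.
Here the surface is given by two equations
\begin{equation}\label{Equations}
y_1^2=x(x-1)(x-f_1(t)),\qquad y_2^2=x(x-1)(x-f_2(t)),
\end{equation}
where the polynomials $f_i$ have no critical values other than $0$ and $1$. Its
three branch curves are smooth, only singularities of type $A$ appear, and no
list of them is needed. Each equation on its own defines a surface with maximal
Picard number, by the Riemann--Hurwitz formula, and the property passes
formally to \eqref{Equations}.

Several of the ideas come from earlier work. Bidouble covers whose branch
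curves meet a ruling in $1$, $1$ and $3$ points are those used in \cite{BL},
and counting exceptional curves on a double cover is the method of
\cite{Persson}. The two equations in \eqref{Equations} define extremal elliptic
surfaces, a class studied by Shioda \cite{Shioda} and Nori \cite{Nori}. The
closest precedent is due to Arapura and Solapurkar \cite{AS}, who obtained
maximal Picard number for genus $2$ fibrations whose Jacobians are isogenous to
fiber products of elliptic modular surfaces. The same principle is at work in
\eqref{Equations}. In their main construction the two elliptic fibrations
differ by an automorphism of a modular curve. What is added here is that $f_1$
and $f_2$ are chosen independently, and that $K^2$ and $\chi$ can be read off
from them and prescribed.

The note is organized in the following way. Section \ref{Covers} records the
facts about covers that will be used. Section \ref{Picard} contains two lemmas
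on the Picard number. The surfaces are constructed, and Theorem \ref{Main} is
proved, in Section \ref{Family}. Section \ref{HorikawaSection} deals with
Theorem \ref{Horikawa}. No result of \cite{BL} or \cite{Persson} is used in the
proofs.

\medskip

\textbf{Notation and conventions.} Surfaces are projective and defined over
$\C$. A smooth curve is non-empty but may be disconnected. The symbol $\sim$
stands for linear equivalence, and $D\equiv D'$ means that all the coefficients
of the divisor $D-D'$ are even. On $Y_0=\PP^1\times\PP^1$ we use affine
coordinates $(t,x)$ and set
\[
F=\{t=\infty\},\qquad H=\{x=\infty\},\qquad
\Sigma=\{x=0\}+\{x=1\}+\{x=\infty\}.
\]
Thus $\Sigma\sim 3H$ is a smooth curve and $K_{Y_0}\sim-2H-2F$.

\section{Double and bidouble covers}\label{Covers}

A surface singularity of type $A_r$ is one analytically isomorphic to
$v^2=u^2-s^{r+1}$. It is normal and rational. Its minimal resolution has $r$
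exceptional curves, with negative definite intersection matrix, and the
canonical class of the resolution is the pull-back of the canonical class of
the singular surface \cite[Chapter III]{BHPV}. We will use the usual formulas
for double covers in the following form.

\begin{Proposition}[{cf. \cite[V.22]{BHPV}}]\label{Double}
Let $Z$ be the minimal resolution of a double cover of $Y_0$ branched along a
reduced curve $B\sim 2L$. If the cover has only singularities of type $A$, then
\[
K_Z^2=2(K_{Y_0}+L)^2,\qquad p_g(Z)=h^0(K_{Y_0}+L),\qquad
q(Z)=h^1(K_{Y_0}+L).
\]
\end{Proposition}

A bidouble cover is a finite Galois cover with group $\mathbb{Z}_2^2$. Their
general theory is due to Catanese \cite{Catanese} and Pardini \cite{Pardini},
but an easy special case will be enough.

\begin{Lemma}\label{Bidouble}
Let $B_1,B_2,B_3$ be smooth curves on a smooth surface $Y$, no two of which
share a component, such that $B_1\cap B_2\cap B_3=\varnothing$. Let $h_1,h_2$
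be rational functions on $Y$ with $\dv(h_i)\equiv B_i+B_3$, and let
$\varphi\colon X\to Y$ be the normalization of $Y$ in
$\C(Y)(\sqrt{h_1},\sqrt{h_2})$. Then $\varphi$ is a bidouble cover, $X$ has
only singularities of type $A$, and
\[
2K_X\sim\varphi^*(2K_Y+B_1+B_2+B_3).
\]
\end{Lemma}

\begin{proof}
Modulo $2$, the divisors of $h_1$, $h_2$ and $h_1h_2$ are the three sums
$B_i+B_j$ with $i<j$. Hence none of these functions is a square, so $\varphi$
is a bidouble cover, and the roles of $B_1,B_2,B_3$ are symmetric.

Every point of $Y$ lies outside one of the three curves, say $B_3$. In a small
analytic neighborhood of such a point, $h_i$ is a square times a local equation
$b_i$ of $B_i$, because units have square roots. Over this neighborhood, $X$ is
therefore the normalization of
\[
u^2=b_1,\qquad v^2=b_2.
\]
This surface is smooth except possibly over $B_1\cap B_2$. At a point where
$B_1$ and $B_2$ meet with multiplicity $e$, we may choose coordinates $(s,z)$
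and local equations so that $b_1=z$ and $b_2=z-s^e$. The surface becomes
$v^2=u^2-s^e$, which is smooth if $e=1$ and has a singularity of type $A_{e-1}$
otherwise. In particular, it is already normal. The equations also show that
$\varphi$ is branched exactly along $B_1+B_2+B_3$, with ramification index $2$,
so the last assertion is the Hurwitz formula.
\end{proof}

\section{Two lemmas on the Picard number}\label{Picard}

We need three standard facts about a smooth surface $S$.
\begin{itemize}
\item[a)] If $q(S)=0$, then $h^{1,1}(S)=10\chi(\mathcal{O}_S)-K_S^2$, by
Noether's formula.
\item[b)] Having maximal Picard number is a birational property, since a
blow-up adds $1$ to both $\rho$ and $h^{1,1}$.
\item[c)] $S$ has maximal Picard number if and only if the subspace
$H^{2,0}\oplus H^{0,2}$ of $H^2(S,\C)$ is defined over $\Q$
\cite[Proposition 1]{Beauville}. This follows from the Lefschetz theorem on
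$(1,1)$-classes, as that subspace is the orthogonal complement of $H^{1,1}$.
\end{itemize}

The first lemma reduces the study of a bidouble cover to that of its three
intermediate double covers. It is a variant of \cite[Proposition 2]{Beauville};
for other uses of this well-known decomposition see \cite{GP}.

\begin{Lemma}\label{Quotients}
Let $S$ be a smooth surface such that $\C(S)$ is a Galois extension of
$\C(t,x)$ with group $G=\mathbb{Z}_2^2$, and let $Z_1,Z_2,Z_3$ be smooth models
of the three intermediate quadratic extensions. Then
\[
q(S)=\sum_{i=1}^3q(Z_i),\qquad p_g(S)=\sum_{i=1}^3p_g(Z_i).
\]
If $Z_1,Z_2,Z_3$ have maximal Picard number, then so does $S$.
\end{Lemma}

\begin{proof}
After blowing up $S$, we may assume that the maps $\pi_i\colon S\to Z_i$ are
morphisms. For $j=1,2$, the group $G$ acts on $H^0(S,\Omega_S^j)$, because
regular forms are birationally invariant. The forms fixed by a subgroup of $G$
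are the pull-backs of the regular forms on a smooth model of its fixed field.
Indeed, an invariant form descends to a rational form, and a form with a pole
still has a pole after pull-back by a generically finite map.

Since $Y_0$ has no non-zero regular $j$-forms, the trivial character of $G$
does not occur, and the decomposition into eigenspaces reads
\[
H^0(S,\Omega_S^j)=\bigoplus_{i=1}^3\pi_i^*H^0(Z_i,\Omega_{Z_i}^j).
\]
This gives both formulas. It also shows that $H^{2,0}(S)\oplus H^{0,2}(S)$ is
the sum of the subspaces $\pi_i^*(H^{2,0}(Z_i)\oplus H^{0,2}(Z_i))$. The maps
$\pi_i^*$ are defined over $\Q$, so the last assertion follows from c).
\end{proof}

\begin{Definition}
A Belyi polynomial is a non-constant $f\in\C[t]$ that takes the value $0$ or
$1$ at every root of $f'$. Equivalently, $f\colon\PP^1\to\PP^1$ is unramified
over $\PP^1\setminus\{0,1,\infty\}$.
\end{Definition}

If $f$ is a polynomial of even degree $d>0$, its graph
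$\Gamma=\{x=f(t)\}\subset Y_0$ is a smooth irreducible curve with
$\Gamma\sim H+dF$, and
\begin{equation}\label{Divisor}
\dv\bigl(x(x-1)(x-f(t))\bigr)=\Gamma+\Sigma-4H-dF\equiv\Gamma+\Sigma.
\end{equation}
The second lemma is a special case of known results on extremal elliptic
surfaces \cite{Shioda,Nori}. It has a short direct proof.

\begin{Lemma}\label{Legendre}
Let $f$ be a Belyi polynomial of even degree $d$, and let $Z$ be a smooth model
of $y^2=x(x-1)(x-f(t))$. Then $q(Z)=0$, $p_g(Z)=\frac d2-1$, and $Z$ has
maximal Picard number.
\end{Lemma}

\begin{proof}
By b) and \eqref{Divisor}, we may take for $Z$ the minimal resolution of the
double cover of $Y_0$ branched along $\Gamma+\Sigma\sim 2L$, where
$L=2H+\frac d2F$. A point $P$ where $\Gamma$ and $\Sigma$ meet with
multiplicity $e_P$ gives a singularity $y^2=z(z-s^{e_P})$, which has type
$A_{2e_P-1}$, and there are no other singularities. Since
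$K_{Y_0}+L\sim(\frac d2-2)F$, Proposition \ref{Double} and a) yield
\[
K_Z^2=0,\qquad p_g(Z)=\tfrac d2-1,\qquad q(Z)=0,\qquad h^{1,1}(Z)=5d.
\]

The numbers $e_P$ are the ramification indices of $f$ at the points over $0$,
$1$ and $\infty$, so $\sum e_P=3d$. As $f$ has no other ramification, the
Riemann--Hurwitz formula gives $\sum(e_P-1)=2d-2$. The number of exceptional
curves on $Z$ is thus
\[
\sum(2e_P-1)=3d+(2d-2)=5d-2.
\]
Their intersection matrix is negative definite, and they are orthogonal to the
pull-backs of $H$ and $F$, which are numerically independent. Hence
$\rho(Z)\geq 5d=h^{1,1}(Z)$.
\end{proof}

\section{A family of surfaces with maximal Picard number}\label{Family}

The idea of the construction is the following. For two Belyi polynomials of
even degree, Lemmas \ref{Quotients} and \ref{Legendre} show that the surface
\eqref{Equations} has maximal Picard number and that $\chi$ depends only on the
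degrees. The surface is a bidouble cover of $Y_0$ branched along $\Sigma$ and
the two graphs. The points common to these three curves have to be blown up,
and each blow-up lowers $K^2$ by one. So $K^2$ is controlled by how often the
two polynomials take the value $0$, or the value $1$, simultaneously. We
measure this by
\[
k(f_1,f_2)=\deg f_1-\deg\gcd(f_1,f_2)-\deg\gcd(f_1-1,f_2-1).
\]

\begin{Theorem}\label{Pairs}
Let $f_1\neq f_2$ be Belyi polynomials of even degrees $m\geq n\geq 4$
respectively, and set
\[
\chi=\frac{m+n}{2}-1,\qquad K^2=2\chi-6+k(f_1,f_2).
\]
If $K^2>0$, then \eqref{Equations} is birational to a minimal surface of
general type $S$ with $K_S^2=K^2$, $\chi(\mathcal{O}_S)=\chi$, $q(S)=0$ and
maximal Picard number.
\end{Theorem}

We first deduce the main result, which is now a matter of choosing two
polynomials.

\begin{proof}[Proof of Theorem \ref{Main}]
We have $0\leq k\leq 2\chi-2$, and $\chi\geq3$ because $0<K^2\leq4\chi-8$. Let
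$m$ be the least even integer with $m\geq\max(\chi+1,k)$, and let
$n=2\chi+2-m$. Then $\chi+1\leq m\leq2\chi-2$, so $n$ is even and
$m\geq n\geq4$. Put $\tau=1-k/m$ and
\[
f_1(t)=a\,t^{m-k}(1-t)^k,\qquad f_2(t)=c\,t^n,
\]
where $a$ is the constant for which $f_1(\tau)=1$ (so $a=1$ if $k=0$ or $k=m$),
and $c\neq0$ will be chosen below. Clearly $f_2$ is a Belyi polynomial. So is
$f_1$, because
\[
\frac{f_1'(t)}{f_1(t)}=\frac{m(\tau-t)}{t(1-t)}
\]
shows that every root of $f_1'$ is either a root of $f_1$ or equal to $\tau$.
By Theorem \ref{Pairs}, it suffices to find $c$ with $f_1\neq f_2$ and
$k(f_1,f_2)=k$.

\medskip

\emph{Case 1: $k\geq m-n$.} Here $\gcd(f_1,f_2)=t^{m-k}$. For all but finitely
many $c$, the polynomials $f_1-1$ and $f_2-1$ have no common root. For such a
value, $f_1\neq f_2$ and $k(f_1,f_2)=m-(m-k)=k$.

\medskip

\emph{Case 2: $k<m-n$.} Here $k<m-2$, so the minimality of $m$ forces
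$m\leq\chi+2$, that is, $m-n\leq2$. Hence $m=n+2$, $k\in\{0,1\}$ and
$\gcd(f_1,f_2)=t^n$. Take $c=\tau^{-n}$.
\begin{itemize}
\item If $k=0$, then $f_1=t^{n+2}$ and $f_2=t^n$. Since $n$ is even,
$\gcd(f_1-1,f_2-1)=t^2-1$.
\item If $k=1$, the roots of $f_2-1$ are simple and lie on the circle
$|t|=\tau$. On this circle $|f_1(t)|=|1-t|/(1-\tau)$, which equals $1$ only at
$t=\tau$. Since $f_1(\tau)=f_2(\tau)=1$, we get $\gcd(f_1-1,f_2-1)=t-\tau$.
\end{itemize}
Either way, $k(f_1,f_2)=m-n-(2-k)=k$.
\end{proof}

It remains to construct the surfaces.

\begin{proof}[Proof of Theorem \ref{Pairs}]
Write $k=k(f_1,f_2)$ and $h_i=x(x-1)(x-f_i(t))$. Let $\Gamma_1\sim H+mF$ and
$\Gamma_2\sim H+nF$ be the graphs of $f_1$ and $f_2$.

\medskip

\emph{Step 1: the branch curves.} Near a point
$P\in\Gamma_1\cap\Gamma_2\cap\Sigma$, take local coordinates $s$ and $z$ on the
two factors of $Y_0$, centered at $P$. The three curves have equations
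\[
z=\psi_1(s),\qquad z=\psi_2(s),\qquad z=0.
\]
After blowing up $P$, their strict transforms have equations of the same form
in the coordinates $(s,z/s)$, with $\psi_i$ replaced by $\psi_i/s$. So after
$\min(\operatorname{ord}\psi_1,\operatorname{ord}\psi_2)$ blow-ups, each at a
point lying on all three curves, no such point remains over $P$. Do this for
every $P$, and let $\pi\colon Y\to Y_0$ be the resulting morphism. Adding the
contributions of the lines $x=0$, $x=1$ and $x=\infty$, the number of blow-ups
is
\[
\deg\gcd(f_1,f_2)+\deg\gcd(f_1-1,f_2-1)+n=m+n-k.
\]

The strict transforms $B_1,B_2,B_3$ of $\Gamma_1,\Gamma_2,\Sigma$ are smooth,
and $B_1\cap B_2\cap B_3=\varnothing$. If $E$ is the sum of the total
transforms of the exceptional curves of all the blow-ups, then
\[
B_1=\pi^*\Gamma_1-E,\quad B_2=\pi^*\Gamma_2-E,\quad B_3=\pi^*\Sigma-E,\quad
K_Y\sim\pi^*K_{Y_0}+E.
\]
In particular, $B_1\cdot B_2=(m+n)-(m+n-k)=k$. Moreover, \eqref{Divisor} gives
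$\dv(h_i)\equiv B_i+B_3$ on $Y$. Lemma \ref{Bidouble} now provides a bidouble
cover $X\to Y$ which is birational to \eqref{Equations} and has only
singularities of type $A$. Let $S$ be its minimal resolution.

\medskip

\emph{Step 2: the canonical class.} By Lemma \ref{Bidouble}, $2K_S$ is the
pull-back of
\[
D=2K_Y+B_1+B_2+B_3\sim\pi^*\bigl(H+(m+n-4)F\bigr)-E.
\]
This class can be written in two ways:
\[
D\sim B_1+(n-4)\pi^*F\sim B_2+(m-4)\pi^*F.
\]
The divisor $\pi^*F$ is nef, and any irreducible curve on $Y$ differs from at
least one of the irreducible curves $B_1$ and $B_2$. Hence $D$ is nef. As
$S\to Y$ has degree $4$ and $B_1\cdot\pi^*F=B_2\cdot\pi^*F=1$, multiplying the
two expressions gives
\[
K_S^2=D^2=k+(m-4)+(n-4)=2\chi-6+k=K^2>0.
\]
Thus $K_S$ is nef and big, so $S$ is minimal and of general type.

\medskip

\emph{Step 3: the Picard number.} The three quadratic extensions of $\C(t,x)$
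inside $\C(S)$ are generated by $\sqrt{h_1}$, by $\sqrt{h_2}$ and by
$w=\sqrt{h_1/h_2}$. Lemma \ref{Legendre} applies to the first two. The third is
$\C(t,w)$, because the equation $w^2=(x-f_1)/(x-f_2)$ can be solved for $x$.
Its smooth models are rational, so they have $p_g=q=0$ and maximal Picard
number. By Lemma \ref{Quotients}, $S$ has maximal Picard number, $q(S)=0$, and
\[
\chi(\mathcal{O}_S)=1+\Bigl(\frac m2-1\Bigr)+\Bigl(\frac n2-1\Bigr)=\chi.
\qedhere
\]
\end{proof}

\begin{Remark}
Every rational number $\mu\in[2,4)$ is the slope $K^2/\chi$ of a minimal
surface of general type with maximal Picard number. To see this, choose an
integer $\chi\geq 8/(4-\mu)$ such that $\mu\chi$ is an integer, and apply
Theorem \ref{Main} to $(\mu\chi,\chi)$. For $2<\mu<\frac52$ this was observed
in \cite{BL}.
\end{Remark}

\section{Horikawa surfaces with maximal Picard number}\label{HorikawaSection}

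Theorem \ref{Main} reaches the smallest values of $\chi$ on both Horikawa
lines, so no separate constructions are required.

\begin{proof}[Proof of Theorem \ref{Horikawa}]
We have $K^2=2\chi-6+k$ with $k\in\{0,1\}$. Since $K^2>0$, it follows that
$\chi\geq3$. Hence $k\leq2\chi-2$, and Theorem \ref{Main} applies.
\end{proof}

\begin{Remark}
For $(K^2,\chi)=(11,8)$, the proof of Theorem \ref{Main} gives $m=10$ and
$n=8$. After rescaling $t$, the surface is the minimal model of
\[
y_1^2=x(x-1)(x-10t^9+9t^{10}),\qquad y_2^2=x(x-1)(x-t^8),
\]
and it has $\rho=h^{1,1}=69$. This answers the first of the two questions at
the end of \cite{BL}. The second asks whether, for $K^2=2\chi-5$, such surfaces
occur in every connected component of $\mathfrak{M}_{K^2,\chi}$. It is not
addressed here.
\end{Remark}

\end{document}
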